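# Uniqueness for scalar balance laws in the plane without any modulus of continuity of the flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulíček, Gwiazda and Świerczewska-Gwiazda proved well-posedness in $L^1\cap L^\infty(\mathbb R^d)$ for scalar balance laws whose flux and source may jump in the unknown. They assume that the flux is Hölder continuous at zero with exponent at least $(d-1)/d$. We show that for $d=2$ continuity at zero is enough, and that without a source it is also necessary. In particular, entropy solutions in the plane with data in $L^1\cap L^\infty$ are unique for every continuous flux. For $d\ge3$ we allow two arbitrary flux components if the others are one-sided Lipschitz, and we weaken the Hölder condition to an Osgood condition. Existence needs no condition at zero in any dimension.

## 1. Introduction

Let $d\ge2$ and $\Pi=(0,T)\times\mathbb R^d$. We study $\partial_tu+\operatorname{div}F(u)=G(u)$, where $F$ and $G$ may be discontinuous. As in [5], their graphs are parametrized by $u=U(s)$, $F=A(s)$, $G=a(s)$, and the problem reads

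$$\partial_tU(v)+\operatorname{div}A(v)=a(v),\qquad U(v)|_{t=0}=u_0\in L^1\cap L^\infty(\mathbb R^d).\tag{1}$$

**Standing assumptions.** The functions $U,A,a$ are continuous and vanish at $0$. The function $U$ is nondecreasing and onto $\mathbb R$. The source is one-sided Lipschitz: $b:=LU-a$ is nondecreasing for some $L\ge0$.

The case $U(s)=s$ is the classical equation with a merely continuous flux. We always write $u=U(v)$.

Put $\operatorname{sgn}^+=1_{(0,\infty)}$ and $\operatorname{sgn}^-=-1_{(-\infty,0)}$. An *entropy solution* is a function $v\in L^\infty(\Pi)$ such that, for all $k\in\mathbb R$ and both signs,

$$\partial_t(U(v)-U(k))^\pm+\operatorname{div}\big[\operatorname{sgn}^\pm(v-k)(A(v)-A(k))\big]\le\operatorname{sgn}^\pm(v-k)\,a(v)\tag{2}$$

weakly on $[0,T)\times\mathbb R^d$, with initial value $(u_0-U(k))^\pm$. This is the Kruzhkov form of [5, Definition 1.1] for bounded solutions. It is invariant under increasing changes of the parameter $s$.

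### Known results

* [5, Theorem 1.2] gives existence and uniqueness if $|A|\le C(|U|+|U|^\alpha)$ with $\alpha\ge(d-1)/d$, $U$ is Lipschitz, and $a$ satisfies a growth condition. For continuous fluxes this exponent goes back to Bénilan [2]; see also [13].
* For continuous fluxes, Kruzhkov and Panov [8] and Bénilan and Kruzhkov [3] proved uniqueness for all bounded data if the moduli of continuity of the components satisfy $\liminf_{r\to0}r^{1-d}\prod_i\omega_i(r)<\infty$. Osgood-type conditions on these moduli are studied in [9]. For nonintegrable data, uniqueness can fail already when $d=2$ [8].
* For continuous fluxes and data in $L^1\cap L^\infty$, Andreianov, Bénilan and Kruzhkov [1] constructed maximal and minimal solutions. They proved uniqueness under a monotonicity condition on $d-1$ components of the flux, and left the general case open.
* For discontinuous fluxes and no source, Panov [11] constructed the largest and smallest solutions, in a measure-valued formulation. He also proved uniqueness for periodic data, extending [10], and gave an example of nonuniqueness with integrable data.

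To my knowledge, uniqueness in $L^1\cap L^\infty$ for an arbitrary continuous flux has been open in every dimension $d\ge2$.

### New results

The set $\{s:U(s)=a(s)=0\}$ is a compact interval $[s_-,s_+]$. Consider the condition

$$A=0\quad\text{on }[s_-,s_+].\tag{Z}$$

It holds whenever the flux does not jump at $u=0$.

**Theorem 1.** *Let $d=2$ and assume* (Z). *For every $u_0\in L^1\cap L^\infty$, problem* (1) *has an entropy solution. The functions $u$ and $a(v)$ are uniquely determined by $u_0$, and $u\in C([0,T];L^1)$. Any two entropy solutions with such data satisfy*

$$\|(u_1(t)-u_2(t))^+\|_1\le e^{Lt}\|(u_{01}-u_{02})^+\|_1 .\tag{3}$$

For example, Theorem 1 covers the flux $|u|^\alpha(\cos\log|u|,\sin\log|u|)$ with $0<\alpha<\frac12$. This flux satisfies none of the earlier conditions. Theorem 1 is the case $d=n=2$ of the next result.

**Theorem 2.** *Let $d\ge2$ and assume* (Z). *Suppose there are a basis $\xi_1,\dots,\xi_d$ of $\mathbb R^d$ and $n\in\{2,\dots,d\}$ such that, on each compact interval and for each $i>n$, the function $\xi_i\cdot A+\Lambda U$ is nondecreasing for some $\Lambda\ge0$. Suppose also that one of the following holds.*

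*(a) $n=2$.*

*(b) $|\xi_i\cdot A(s)|\le\omega(|U(s)|)$ for $i\le n$ and $|U(s)|\le1$, where $\omega$ is concave and nondecreasing on $[0,\infty)$, positive on $(0,\infty)$, and*
$$\int_0^1\omega(r)^{-n/(n-1)}\,dr=\infty .$$

*Then all conclusions of Theorem 1 hold.*

Case (a) is the main result. It needs monotonicity in $d-2$ directions, where [1] needs $d-1$.

Case (b) is a simpler by-product. With $n=d$ it contains [5, Theorem 1.2], and it also allows $\omega(r)\sim(r\log\frac1r)^{(d-1)/d}$ as $r\to0$. If $U+b$ is strictly increasing, then $v$ itself is unique, which covers the last assertion of that theorem.

**Theorem 3.** *Let $d\ge2$, under the standing assumptions only.*

*(i) Problem* (1) *has an entropy solution for every $u_0\in L^1\cap L^\infty$.*

*(ii) If $a\equiv0$ and* (Z) *fails, then $u$ is not unique for $u_0=\eta1_{\{|x|<1\}}$ with $\eta>0$ small.*

Thus, **in the plane and without a source, uniqueness holds for all data in $L^1\cap L^\infty$ if and only if the flux does not jump at zero.** The case of an arbitrary continuous flux in dimension $d\ge3$ is not settled here.

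The proof in [5] shows that no mass escapes to spatial infinity. We allow mass to escape and prove that the rate of loss is monotone in the solution. The reason is that, in the plane, this rate is essentially an anisotropic perimeter of the convex hull of a low superlevel set. This is proved in Section 2.

Throughout, $\psi$ is a smooth, radially nonincreasing cut-off, equal to $1$ on the unit ball and supported in the ball of radius $2$. We put $\psi_R=\psi(\cdot/R)$.

## 2. The flux at infinity is monotone

Let $B\in C([0,\infty);\mathbb R^n)$ with $B(0)=0$. Call a function $0\le w\in L^\infty(\mathbb R^n)$ *$B$-admissible* if there is a finite measure $\mu\ge0$ such that, for every $k>0$,

$$|\{w>k\}|<\infty\qquad\text{and}\qquad\operatorname{div}B(w\vee k)\le\mu .$$

The field $J_k=B(w\vee k)-B(k)$ is bounded and vanishes outside $\{w>k\}$, so it is integrable. Testing with $\psi_R$ shows that the nonnegative measure $\mu-\operatorname{div}J_k$ has mass $\|\mu\|$. Hence $\operatorname{div}J_k$ has total mass zero and total variation at most $2\|\mu\|$.

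As $k\to0$ we have $J_k\to B(w)$ uniformly. Therefore $\sigma=\operatorname{div}B(w)$ is a measure, and

$$\|\sigma\|\le2\|\mu\|.\tag{4}$$

Define the *flux at infinity* by $M(w)=\sigma(\mathbb R^n)$. Since $B(w\wedge k)=B(w)-J_k$, the measures $\sigma_k=\operatorname{div}B(w\wedge k)$ satisfy

$$\sigma_k\ge-|\sigma|-\mu,\qquad\sigma_k(\mathbb R^n)=M(w)\qquad(k>0).\tag{5}$$

**Proposition 4.** *Let $n=2$. If $w'\le w$ are both $B$-admissible, then $M(w')\le M(w)$.*

We use two facts from plane convex geometry [12].

First, let $K$ be a compact convex set with support function $h_K$. For a convex body $C$ with outer normal $\nu$, put
$$P_K(C)=\int_{\partial C}h_K(\nu)\,d\mathcal H^1 .$$
This is twice the mixed area of $C$ and $K$. As a function of $C$ it is nonnegative, translation invariant, monotone and Minkowski linear.

Second, for each $\delta\in(0,1)$ there is $N=N(\delta)$ with the following property. Every convex body $C$ contains a convex polygon $Q$ with at most $N$ vertices, all extreme points of $C$, such that

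$$P_K(Q)\ge(1-\delta)P_K(C)\quad\text{for every }K.\tag{6}$$

To see this, use John's theorem to choose affine coordinates in which $C$ lies between the discs of radii $1$ and $2$ about the origin. Let $Q$ be the convex hull of a maximal $\delta$-separated set of extreme points of $C$. Then $Q$ has nonempty interior, its number of vertices is bounded in terms of $\delta$, and $C\subset Q+\delta C$. In the original coordinates this inclusion holds up to a translation, which gives (6).

**Proof of Proposition 4.** Primes denote objects built from $w'$. Write $M=M(w)$ and $M'=M(w')$. By (5) we may enlarge $\mu$ so that $|\sigma|,|\sigma'|\le\mu$ and $\sigma_l,\sigma_l'\ge-\mu$ for all $l>0$. Fix $\delta\in(0,1)$ and $\varepsilon>0$.

*Step 1. Fields with almost nonnegative divergence.*

Choose $R>0$ with $\mu(\{|x|\ge R\})\le\varepsilon$. Choose a smooth $\zeta$ with $0\le\zeta\le1$, equal to $0$ for $|x|\le R$ and to $1$ for $|x|\ge R+1$. Since $B$ is continuous at $0$, we can fix $k>0$ such that $K=\operatorname{conv}B([0,k])$ and $\kappa=\operatorname{diam}K$ satisfy

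$$\kappa\,(\|\nabla\zeta\|_1+2R+5)\le\varepsilon .\tag{7}$$

Let $\vartheta_r$ be a standard mollifier of radius $r$, and put $p=1_{\{w\le k\}}*\vartheta_r$. Since $\{w>k\}$ has finite measure, we can fix $r\in(0,1)$ so small that

$$(\|J_k\|_\infty+\|J_k'\|_\infty)\int_{\{w>k\}}p\,dx\le\varepsilon .\tag{8}$$

For $0<l\le k$ define

$$X_l=\zeta B(w\wedge l)+(1-\zeta)B(l),\qquad Y_l=X_l*\vartheta_r,\qquad f_l=\operatorname{div}Y_l .$$

We have $\operatorname{div}X_l=\zeta\sigma_l+\nabla\zeta\cdot(B(w\wedge l)-B(l))$, and $X_l-B(w\wedge l)$ has compact support. Therefore

$$Y_l(x)\in K,\qquad f_l\in L^1,\qquad\int f_l=M,\qquad\int f_l^-\le2\varepsilon .\tag{9}$$

The same holds for the primed objects. Since $X_l=B(l)$ on $\{w>k\}$, we also have

$$|Y_l-B(l)|\le\kappa p .\tag{10}$$

*Step 2. Locating the divergence.*

Let $\rho(x)=\inf\int_\gamma p\,ds$, where the infimum is over polygonal paths $\gamma$ from $0$ to $x$. Then $\rho$ is $1$-Lipschitz, $\rho(x)\le|x|$, and $|\nabla\rho|\le p$ a.e.

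The bounded Lipschitz function $\phi=\min\{(\rho-R)^+,1\}$ vanishes for $|x|\le R$. By (8),

$$\int\phi\,d(\sigma_k-\sigma)=\int J_k\cdot\nabla\phi\,dx\le\varepsilon .$$

Since $|\sigma|\le\mu$ and $\sigma_k^-\le\mu$, it follows that $\int\phi\,d\sigma_k^+\le3\varepsilon$. The same argument applies to $\sigma_k'$, because $J_k'$ also vanishes outside $\{w>k\}$. This is the only use of $w'\le w$.

On the open set $\{\rho>R+1\}$ we have $\phi=\zeta=1$. As $r<1$, both $f_k^+$ and $(f_k')^+$ have integral at most $3\varepsilon$ over $\{\rho>R+2\}$.

Let $S$ be the intersection of $\{\rho\le R+2\}$ with a large closed disc about $0$, and let $C=\operatorname{conv}S$. Then $C$ is a convex body whose extreme points lie in $S$. If the disc is large enough, then

$$\int_{\mathbb R^2\setminus C}f_k^+\le4\varepsilon,\qquad\int_{\mathbb R^2\setminus C}(f_k')^+\le4\varepsilon .\tag{11}$$

Since $Y_k'$ takes values in $K$, the divergence theorem gives

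$$M'\le\int_{\partial C}Y_k'\cdot\nu+4\varepsilon\le P_K(C)+4\varepsilon .\tag{12}$$

*Step 3. An inequality for chords.*

Let $e=[x_0,x_1]$ be a segment with distinct endpoints in $S$. Let $\ell$ be the line containing $e$, and let $\nu$ be a unit normal to $\ell$. Let $H^\pm$ be the open half-planes bounded by $\ell$, with $\nu$ pointing into $H^+$. We claim that

$$\int_eY_k\cdot\nu+\int_{H^+}f_k\ \ge\ h_K(\nu)|e|-5\varepsilon .\tag{13}$$

By the definition of $S$, there is a polygonal path $\gamma$ from $x_0$ to $x_1$ with $\int_\gamma p\,ds\le2R+5$.

For $\tau\in(0,k)$, let $l$ maximize $B(\cdot)\cdot\nu$ on $[\tau,k]$. Put $\eta=h_K(\nu)-B(l)\cdot\nu\ge0$. Then $\eta\to0$ as $\tau\to0$.

*The levels between $l$ and $k$.* The field $X_k-X_l$ is integrable. At each point it is a convex combination of vectors $B(s)-B(l)$ with $s\in[l,k]$. Hence $Z=Y_k-Y_l$ is smooth, lies in $W^{1,1}(\mathbb R^2)$, and satisfies $Z\cdot\nu\le0$. Consequently
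$$\int_{H^+}\operatorname{div}Z=-\int_\ell Z\cdot\nu\ge-\int_eZ\cdot\nu,$$
that is,

$$\int_eY_k\cdot\nu+\int_{H^+}f_k\ \ge\ \int_eY_l\cdot\nu+\int_{H^+}f_l .\tag{14}$$

*The levels below $l$.* Put $E=B(l)-Y_l$. By (7), (9) and (10),

$$E\cdot\nu\ge-\eta,\qquad\operatorname{div}E=-f_l,\qquad\int_\gamma|E|\,ds\le\varepsilon .$$

Let $\Omega^\pm$ be the union of the bounded components of $H^\pm\setminus\gamma$. These are finite unions of polygonal domains, and they lie in $\operatorname{conv}\gamma$. Put $I^\pm=(\partial\Omega^\pm\cap\ell)\setminus\gamma$. Then $\partial\Omega^\pm\subset I^\pm\cup\gamma$ and $|I^\pm|\le\operatorname{diam}\gamma$.

We have $e\setminus\gamma\subset I^+\cup I^-$. Indeed, let $x\in e\setminus\gamma$ and take a disc about $x$ that misses $\gamma$. Suppose its two halves lie in unbounded components of $H^+\setminus\gamma$ and $H^-\setminus\gamma$. Then some simple polygonal line, unbounded at both ends, avoids $\gamma$ and meets $\ell$ only at $x$, where it crosses $\ell$. By the Jordan curve theorem this line separates $x_0$ from $x_1$. That is impossible, since $\gamma$ joins them.

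The outer normal of $\Omega^\pm$ on $I^\pm$ is $\mp\nu$. The divergence theorem gives

$$\int_{I^+}E\cdot\nu\le\int_{\Omega^+}f_l+\varepsilon\le\int_{H^+}f_l+\int_{H^+}f_l^-+\varepsilon,$$

$$\int_{I^-}E\cdot\nu\le-\int_{\Omega^-}f_l+\varepsilon\le\int_{H^-}f_l^-+\varepsilon .$$

Using $E\cdot\nu+\eta\ge0$, $\int_{e\cap\gamma}|E|\le\varepsilon$ and (9), we obtain

$$\int_eE\cdot\nu\le\varepsilon+\sum_\pm\int_{I^\pm}(E\cdot\nu+\eta)\le\int_{H^+}f_l+5\varepsilon+2\eta\operatorname{diam}\gamma .$$

So the right side of (14) is at least $(h_K(\nu)-\eta)|e|-5\varepsilon-2\eta\operatorname{diam}\gamma$. The path $\gamma$ does not depend on $\tau$. Letting $\tau\to0$ proves (13).

*Step 4. Summation.*

Take the polygon $Q\subset C$ from (6). Its vertices lie in $S$. Apply (13) to each side $e$ with its outer normal, and let $H_e$ be the corresponding outer half-plane. Summing over the sides gives

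$$P_K(Q)\le\int mf_k\,dx+5N\varepsilon,\qquad m=1_Q+\sum_e1_{H_e}.$$

We have $1\le m\le N$ everywhere. Moreover $m=1$ on $C$, because the caps $C\cap H_e$ cut off by an inscribed polygon are disjoint. By (9) and (11), $\int mf_k\le M+4N\varepsilon$. Together with (6) and (12), this yields

$$(1-\delta)(M'-4\varepsilon)\le M+9N(\delta)\varepsilon .$$

Let $\varepsilon\to0$, and then $\delta\to0$. ∎

## 3. Maximal and minimal solutions

This section adapts ideas of [1, 11], and it does not use (Z). We consider

$$\partial_tU(v)+\operatorname{div}A(v)=g-b(v)\tag{15}$$

with bounded data $(u_0,g)$. Problem (1) is (15) with $g=Lu$.

*Subsolutions* and *supersolutions* are bounded functions satisfying (2) with the sign $+$ and $-$ respectively, with $a(v)$ replaced by $g-b(v)$.

We also use *generalized* solutions, subsolutions and supersolutions $v\in L^\infty(\Pi\times(0,1))$. For these, the inequalities are integrated over the extra variable. They are the measure-valued solutions of [4, 13], written as in [6]. Two generalized functions always carry independent extra variables, and all integrals include these variables.

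The inequalities (2) are preserved under bounded limits, a.e. or in the sense of Young measures. This is immediate for those $k$ for which the limit has $|\{v=k\}|=0$. The remaining countably many $k$ follow by one-sided limits.

Put
$$W=U+b,\qquad q(r,s)=A(r\vee s)-A(s).$$
The function $W$ is nondecreasing and onto, and its zero set is $[s_-,s_+]$.

A *weight* is a bounded Lipschitz function $\phi\ge0$ on $\mathbb R^d$ such that $s\mapsto A(s)\cdot\nabla\phi(x)$ is nonincreasing for a.e. $x$. The constant $1$ is a weight. We say that a pair $(v_1,v_2)$ *satisfies* (C) if, for every weight $\phi$ and a.e. $t$,

$$\begin{aligned}\int\phi\,(u_1-u_2)^+(t)&+\int_0^t\!\!\int\Big[\phi\,(b(v_1)-b(v_2))^+-q(v_1,v_2)\cdot\nabla\phi\Big]\\&\le\int\phi\,(u_{01}-u_{02})^++\int_0^t\!\!\int\phi\,(g_1-g_2)^+.\end{aligned}\tag{C}$$

All three terms on the left are nonnegative.

**Lemma 5.** *Let $v_1$ be a generalized subsolution and $v_2$ a generalized supersolution, and suppose $\{v_1>v_2\}$ has finite measure. Then $(v_1,v_2)$ satisfies* (C). *If moreover $u_{01}\le u_{02}$ and $g_1<g_2$ a.e., then $v_1\le v_2$ a.e.*

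**Proof.** Use Kruzhkov's doubling of variables [7], with $k=v_2(t',x')$ in the inequality for $v_1$ and $k=v_1(t,x)$ in the inequality for $v_2$. The source terms add up to
$$1_{\{v_1>v_2\}}(g_1-g_2)-(b(v_1)-b(v_2))^+.$$
All functions of $(v_1,v_2)$ that occur are continuous, except the indicator, which is lower semicontinuous. Continuity of translations in $L^1_{loc}$ and Fatou's lemma therefore give, after integration over the extra variables,

$$\partial_t(u_1-u_2)^++\operatorname{div}q(v_1,v_2)+(b(v_1)-b(v_2))^++(g_1-g_2)^-1_{\{v_1>v_2\}}\le(g_1-g_2)^+ .$$

Next, for all $c\in\mathbb R$ and $0\le\chi\in L^1$, inequality (2) gives
$$\operatorname*{ess\,limsup}_{t\to0}\int\chi\,(u_1(t)-c)^+\le\int\chi\,(u_{01}-c)^+.$$
Approximating $u_{01}$ uniformly by simple functions shows that $(u_1(t)-u_{01})^+\to0$ in $L^1_{loc}$, as an essential limit. Likewise $(u_{02}-u_2(t))^+\to0$.

Now test with $\phi\psi_R$ and let $R\to\infty$. The term containing $\nabla\psi_R$ tends to zero because $q(v_1,v_2)$ is integrable. This gives (C) with the additional term $\int_0^t\!\int\phi\,(g_1-g_2)^-1_{\{v_1>v_2\}}$ on the left. Both assertions follow. ∎

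**Lemma 6.** *(i) For every generalized solution of* (15) *and every $c\in\mathbb R$,*
$$\|W(v)-W(c)\|_1\le(1+T)\big(\|u_0-U(c)\|_1+\|g-b(c)\|_1\big).$$

*(ii) Every entropy solution of* (1) *has $u\in L^\infty(0,T;L^1)$.*

**Proof.** By symmetry it suffices to treat positive parts. We test (2) with $\chi=e^{-\delta|x|}$. The flux term is then at most $C\delta\int\chi1_{\{v>k\}}$, with $C>0$ independent of $k$ and $\delta$ in the ranges used below.

(i) Put $N_0=\|(u_0-U(c))^+\|_1+\|(g-b(c))^+\|_1$, which we may assume finite. Define
$$I(\lambda)=\int_\Pi\chi\,(W(v)-W(c)-\lambda)^+.$$
For $\lambda>0$ take $k=\max W^{-1}(W(c)+\lambda)$. Then $-I'(\lambda)=\int_\Pi\chi1_{\{v>k\}}$ for a.e. $\lambda$. Since
$$(W(v)-W(k))^+=(u-U(k))^++(b(v)-b(k))^+,$$
the entropy inequality gives $I\le(1+T)(N_0-C\delta I')$. Integrating this differential inequality,
$$I(\lambda)\le(1+T)N_0+I(0)\,e^{-\lambda/((1+T)C\delta)} .$$
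Here $I(0)=O(\delta^{-d})$. Let $\delta\to0$, and then $\lambda\to0$.

(ii) For $\lambda>0$ put $j(t,\lambda)=\int\chi\,(u(t)-\lambda)^+$ and take $k=\max U^{-1}(\lambda)$. On $\{v>k\}=\{u>\lambda\}$ we have $a(v)\le Lu$. Hence, weakly,
$$\partial_tj+(L\lambda+C\delta)\,\partial_\lambda j\le Lj,\qquad j(0,\lambda)\le\|u_0\|_1 .$$
Integration along characteristics gives $j(t,\lambda)\le e^{Lt}\|u_0\|_1$ for a.e. $t$ and all $\lambda>C\delta Te^{LT}$. Let $\delta\to0$, and then $\lambda\to0$. ∎

**Proposition 7.** *Let $u_0$ and $g$ be bounded and integrable. Then* (15) *has solutions $\underline v\le\overline v$, both satisfying*

$$\|u(t)\|_\infty\le\|u_0\|_\infty+\int_0^t\|g\|_\infty,\tag{16}$$

*with the following properties on every interval $(0,T')\subset(0,T)$.*

* *If $v$ is a subsolution, with any bounded data, and $W(v)^+\in L^1$, then $(v,\overline v)$ satisfies* (C). *If also the data of $v$ are at most $(u_0,g)$, then $v\le\overline v$.*
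* *If $v$ is a supersolution, with any bounded data, and $W(v)^-\in L^1$, then $(\underline v,v)$ satisfies* (C). *If also the data of $v$ are at least $(u_0,g)$, then $\underline v\le v$.*

By Lemma 6(i), both statements apply to every solution with integrable data.

**Proof.** We first show that all bounded data admit a generalized solution satisfying (16).

Approximate $U,A,b$ locally uniformly by smooth functions with $U_\epsilon'\ge\epsilon$, $b_\epsilon'\ge0$ and $U_\epsilon(0)=b_\epsilon(0)=0$, and mollify $g$. In the unknown $u_\epsilon=U_\epsilon(v_\epsilon)$, the problem has a smooth flux and a smooth source that is nonincreasing in $u_\epsilon$. By Kruzhkov's theorem [7] it has a bounded entropy solution, which satisfies (16) with the mollified $g$. Since $U$ is onto, the $v_\epsilon$ are uniformly bounded. A Young measure limit gives the required generalized solution.

Now choose $c_j\downarrow s_+$ with $W(c_j)$ strictly decreasing. Let $v_j$ be such a generalized solution with data
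$$u_0+U(c_j),\qquad g+b(c_j)+j^{-1}e^{-|x|}.$$
The $v_j$ are uniformly bounded, and $W(v_j)-W(c_j)\in L^1$ by Lemma 6(i). Since $W(c_{j+1})<W(c_j)$, the set $\{v_{j+1}>v_j\}$ has finite measure. Lemma 5 gives $v_{j+1}\le v_j$ a.e.

The extra variables are independent. So, for a.e. $(t,x)$, the essential supremum of $v_{j+1}(t,x,\cdot)$ is at most the essential infimum of $v_j(t,x,\cdot)$. Hence $v_j$ decreases to a function $\overline v$ of $(t,x)$ alone. It is a solution with data $(u_0,g)$, and it satisfies (16).

Let $v$ be a subsolution with $W(v)^+\in L^1$. Since $W(c_j)>0$, the set $\{v>v_j\}$ has finite measure. Apply Lemma 5 to $(v,v_j)$ and let $j\to\infty$, using Fatou's lemma. This proves the assertions about $\overline v$.

The construction of $\underline v$ is symmetric, and $\underline v\le\overline v$ follows from the first property. ∎

## 4. Proof of Theorem 3

**(i)** Let $\mathcal X=\{g\in L^1(\Pi):|g|\le L\|u_0\|_\infty e^{Lt}\}$, with the metric given by the norm $\int_0^Te^{-2Lt}\|g(t)\|_1\,dt$. Let $\overline u[g]=U(\overline v)$ for the data $(u_0,g)$.

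By (16) and Lemma 6(i), the map $g\mapsto L\overline u[g]$ sends $\mathcal X$ into itself. By (C) with $\phi=1$,
$$\|\overline u[g_1](t)-\overline u[g_2](t)\|_1\le\int_0^t\|g_1-g_2\|_1 .$$
So the map has Lipschitz constant at most $\frac12$. Its fixed point gives a solution of (1).

**(ii)** Take $L=0$, so that $b=g=0$. Since $A$ is not constant on $[s_-,s_+]$, there is a unit vector $\xi$ such that $f=\xi\cdot A$ has a minimizer $s_0$ on $[s_-,s_+]$ with
$$2\beta:=f(s_+)-f(s_0)>0 .$$
Put $k=\max U^{-1}(\eta)$. Then $k\downarrow s_+$ as $\eta\downarrow0$. For small $\eta$ we thus have $f\ge f(s_0)+\beta$ on $[s_+,k]$.

Define $v^*=s_0$ where $x\cdot\xi<-1+\beta t/\eta$, and $v^*=k$ elsewhere. The supersolution inequalities for $v^*$ reduce to
$$(\beta/\eta)\,U(l)\le f(l)-f(s_0)\qquad(s_0<l\le k),$$
and these hold by construction. By Proposition 7, $\underline v\le v^*$. Hence $\underline u\le0$ on the unit ball $D$ for $t>2\eta/\beta$.

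On the other hand, the constant $s_+$ is a solution with zero data, so $\overline v\ge s_+$. Also $\overline v\le k$ by (16). The weak form of the equation gives, for $t\le3\eta/\beta$,
$$\int_D\overline u(t)\ge\eta|D|-t\,|\partial D|\max_{[s_+,k]}|A-A(s_+)|\ge\eta\,(|D|-o(1))>0$$
as $\eta\to0$. Thus $\overline u\ne\underline u$ for small $\eta$. ∎

## 5. Proof of Theorem 2

Existence is Theorem 3(i). Let $v_1,v_2$ be entropy solutions of (1). By Lemma 6(ii), they solve (15) with $g_i=Lu_i\in L^1\cap L^\infty$.

We treat the monotone directions as additional time variables, in the spirit of the dimension reduction in [1], and apply Section 2 to slices.

### Step 0. Normalizations

Take a compact interval containing $[s_-,s_+]$ and the ranges of $v_1$ and $v_2$. Replace $A$ outside it by its values at the endpoints. Then one $\Lambda$ works on all of $\mathbb R$ and for all $i>n$.

Use the new coordinates $\xi_i\cdot x$ for $i\le n$ and $\xi_i\cdot x+\Lambda t$ for $i>n$. In these coordinates $A=(B,A_{n+1},\dots,A_d)$, where $B$ takes values in $\mathbb R^n$ and each $A_i$ with $i>n$ is nondecreasing.

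By (Z), the functions $U,A,b$ all vanish on $[s_-,s_+]$. Collapsing this interval to a point preserves (2), $u$ and $b(v)$. So we may assume that $W(s)\ne0$ for $s\ne0$.

Write $x=(x',y)\in\mathbb R^n\times\mathbb R^{d-n}$ and $z=(t,y)\in\mathcal O=(0,T)\times\mathbb R^{d-n}$. Let $\Sigma$ be the sum of the coordinates of $y$. If $n=d$, everything involving $y$ is omitted.

If $\varphi\ge0$ is bounded, Lipschitz and nonincreasing, then $\phi=\varphi(\Sigma)$ is a weight, and
$$-q(r,s)\cdot\nabla\phi=|\varphi'(\Sigma)|\sum_{i>n}(A_i(r)-A_i(s))^+ .$$

In Steps 1–3 we consider (15) with *regular data*: $g\in C^1_c(\Pi)$, and $u_0$ is a finite linear combination of indicator functions of disjoint cubes. The letter $v$ stands for either $\overline v$ or $\underline v$.

### Step 1. Regularity in $z$

By Lemma 6(i), the only solution with zero data is $0$. Proposition 7 therefore gives (C) for $(v,0)$ and for $(0,v)$. With $\phi=1$ this yields
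$$\|u(t)\|_1\le\|u_0\|_1+Ct .$$

Taking $\varphi'=-1$ on a given bounded interval shows that $A_i(v)$, $i>n$, is integrable on every slab $\{|\Sigma|<c\}$ in $\Pi$. Now take $\varphi$ with $\varphi'<0$ near $-\infty$ and with $\varphi(\Sigma)=0$ on the support of the data. This shows that $A_i(v)=0$ when $\Sigma$ is sufficiently negative. Hence

$$A_i(v)\in L^1(\Pi\cap\{\Sigma<c\})\qquad\text{for all }c\in\mathbb R,\ i>n.\tag{17}$$

On each of the cubes, $u_0=U(k)$ for some $k$. Test the entropy inequalities at this level with approximations of the indicator of the cube. This bounds the integral of $|u(t)-u_0|$ over the cube by $Ct$. The bound on $\|u(t)\|_1$ then controls the complement of the cubes, and we get

$$\|u(t)-u_0\|_1\le Ct\quad\text{for a.e. }t.\tag{18}$$

For a.e. $\tau$, the function $v(\cdot+\tau)$ is a solution with data $(u(\tau),g(\cdot+\tau))$. By Proposition 7 and (18),
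$$\|(u(t+\tau)-u(t))^\pm\|_1\le C\tau,\tag{19}$$
with the sign $+$ for $\overline v$ and the sign $-$ for $\underline v$. The integral of $u(t+\tau)-u(t)$ over $(0,T-\tau)\times\mathbb R^d$ is $O(\tau)$. So the integral of its absolute value is also $O(\tau)$. Thus $\partial_tU(v)$ is a finite measure on $\Pi$.

Finally let $i>n$. Apply Proposition 7 to the translates $v(\cdot\pm he_i)$, whose data differ from $(u_0,g)$ by $O(h)$ in $L^1$. The flux term in (C) shows that $A_i(v(\cdot+he_i))-A_i(v)$ is $O(h)$ in $L^1$ of every slab. So $\partial_{x_i}A_i(v)$ is a measure that is finite on every slab.

Altogether, the measure
$$\mathfrak m=|\partial_tU(v)|+\sum_{i>n}|\partial_{x_i}A_i(v)|+(|g|+|b(v)|)\,dz\,dx'$$
is finite on $\mathcal O'\times\mathbb R^n$ for every $\mathcal O'\Subset\mathcal O$.

### Step 2. Slicing

By monotonicity, $U(v\vee k)=U(v)\vee U(k)$ and $A_i(v\vee k)=A_i(v)\vee A_i(k)$ for $i>n$. The same holds with $\wedge$. Truncation does not increase the variation measure of a partial derivative. So the entropy inequalities give

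$$\operatorname{div}_{x'}B(v\vee k)\le\mathfrak m,\qquad-\operatorname{div}_{x'}B(v\wedge k)\le\mathfrak m .\tag{20}$$

Disintegrate $\mathfrak m=\mu_z\,dz+\mathfrak m^s$, where the $z$-marginal of $\mathfrak m^s$ is singular. The function $z\mapsto\|\mu_z\|$ is locally integrable.

Pairing a left side of (20) with a nonnegative test function of $x'$ gives a bounded function of $z$. Hence $\mathfrak m^s$ may be dropped from the resulting inequality. Use countably many test functions and rational $k$, and then continuity. We find that for a.e. $z$ and all $k$,
$$\operatorname{div}_{x'}B(v(z,\cdot)\vee k)\le\mu_z,\qquad-\operatorname{div}_{x'}B(v(z,\cdot)\wedge k)\le\mu_z .$$

For a.e. $z$ we also have $W(v(z,\cdot))\in L^1(\mathbb R^n)$. So $\{|v(z,\cdot)|>k\}$ has finite measure for every $k>0$.

Thus $v^+(z,\cdot)$ is $B$-admissible, and $v^-(z,\cdot)$ is $\check B$-admissible, where $\check B(s)=-B(-s)$. Since $B(v)=B(v^+)-\check B(v^-)$, estimate (4) shows that $\operatorname{div}_{x'}B(v(z,\cdot))$ is a measure of total variation at most $4\|\mu_z\|$. Its total mass is
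$$\mathcal M(v;z)=M_B(v^+(z,\cdot))-M_{\check B}(v^-(z,\cdot)),$$
where the subscript indicates the flux. We claim that

$$\mathcal M(\overline v;z)\ge\mathcal M(\underline v;z)\quad\text{for a.e. }z.\tag{21}$$

*Case (a).* We have $\underline v^+\le\overline v^+$ and $\overline v^-\le\underline v^-$. So (21) follows from Proposition 4.

*Case (b).* We show that both sides vanish. Let $r_j$ be the mean of $|u(z,\cdot)|$ over $\{2^j<|x'|<2^{j+1}\}$. Then $\sum_j2^{jn}r_j<\infty$. Since $v$ is bounded, $|B(v)|\le C\omega(|u|)$. Testing with $\psi_{2^j}$ and using Jensen's inequality, we get
$$|\mathcal M(v;z)|\le C\liminf_{j\to\infty}2^{j(n-1)}\omega(r_j).$$
Suppose $\mathcal M(v;z)\ne0$. Then, for some $c$ and all large $j$, the set $\{\omega^{-n/(n-1)}>c\,2^{jn}\}$ lies in $[0,r_j]$. This gives
$$\int_0^1\omega^{-n/(n-1)}\le C+C\sum_j2^{jn}r_j<\infty,$$
contrary to the hypothesis.

### Step 3. The extremal solutions agree for regular data

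Define the nonnegative functions of $z$
$$\Delta_0=\int(\overline u-\underline u)\,dx',\qquad\Delta_i=\int(A_i(\overline v)-A_i(\underline v))\,dx',\qquad\Delta_b=\int(b(\overline v)-b(\underline v))\,dx' .$$

Subtract the weak equations for $\overline v$ and $\underline v$. Test with $\chi(z)\psi_R(x')$, where $0\le\chi\in C_c^\infty(\mathcal O)$, and let $R\to\infty$. The total variation bounds of Step 2 justify dominated convergence in $z$. By (21),

$$\partial_t\Delta_0+\sum_{i>n}\partial_{x_i}\Delta_i+\Delta_b=\mathcal M(\underline v;\cdot)-\mathcal M(\overline v;\cdot)\le0\quad\text{in }\mathcal D'(\mathcal O).$$

Let $\varphi$ be smooth and nonincreasing, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Test with $\varphi(\Sigma)\psi_R(y)$ and let $R\to\infty$, using (17). Since $\varphi'\Delta_i\le0$, we get
$$\frac d{dt}\int\varphi(\Sigma)\Delta_0\,dy+\int\varphi(\Sigma)\Delta_b\,dy\le0 .$$
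By (18), $\|\Delta_0(t)\|_1\le Ct$. As $\varphi$ is arbitrary, $\Delta_0=\Delta_b=0$.

So $\overline u=\underline u$ and $b(\overline v)=b(\underline v)$. In particular (19) holds with both signs, and $\overline u$ is Lipschitz in time with values in $L^1$.

### Step 4. General data

Let $v$ be any solution of (15) with data $(u_0,g)$ in $L^1\cap L^\infty$. Let $v^*$ be an extremal solution with regular data $(u_0^*,g^*)$. Proposition 7 and Step 3 give, for a.e. $t$,

$$\|u(t)-u^*(t)\|_1+\int_0^t\|b(v)-b(v^*)\|_1\le\|u_0-u_0^*\|_1+\|g-g^*\|_{L^1(\Pi)} .$$

Regular data are dense in $L^1$. Hence $u$ and $b(v)$ are determined by $(u_0,g)$, and $u\in C([0,T];L^1)$.

Now return to $v_1$ and $v_2$. By what we have just shown, $u_2=U(\overline v_2)$, where $\overline v_2$ is the maximal solution with data $(u_{02},Lu_2)$. Inequality (C) for $(v_1,\overline v_2)$ yields
$$\|(u_1-u_2)^+(t)\|_1\le\|(u_{01}-u_{02})^+\|_1+L\int_0^t\|(u_1-u_2)^+\|_1 .$$
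Gronwall's lemma gives (3).

If $u_{01}=u_{02}$, then $u_1=u_2$, so $g_1=g_2$ and therefore $b(v_1)=b(v_2)$. Hence $a(v_1)=a(v_2)$. This proves Theorem 2, and with it Theorem 1. ∎
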